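\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\title{Springer maps of unequal degrees and symplectic alterations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Exam}[Thm]{Example}
\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\0{{\mathcal O}}
\def\Ob{\overline{\mathcal O}}
\def\g{{\mathfrak g}}
\def\p{{\mathfrak p}}
\def\m{{\mathfrak m}}
\def\uu{{\mathfrak u}}
\def\Ind{\mathop{\rm Ind}\nolimits}
\begin{document}
\maketitle

\begin{abstract}
Fu proved that two complex Springer maps with the same image and the same degree are connected by stratified Mukai flops. We show, in every characteristic, that a Springer map rationally dominates another one with the same image exactly when its degree is a multiple of the other degree. The two are then connected by stratified Mukai flops and explicit elementary covers, all with smooth graphs. Over $\C$ we settle the same question for all symplectic manifolds which are projective and generically finite over a nilpotent orbit closure. We also prove that the graph of a stratified Mukai flop identifies the rational $K$-groups.
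\end{abstract}

\section{Introduction}

Fix a complex simple Lie algebra $\g$, with simply connected group $G$, and a nilpotent orbit $\0\subset\g$, with Kostant--Kirillov form $\omega$. By a {\em symplectic alteration} of $\Ob$ we mean a projective, surjective, generically finite morphism $\pi:Y\to\Ob$ from a smooth irreducible variety on which $\pi^*\omega$ extends to a symplectic form. No group action on $Y$ is assumed. The alterations of degree one are the symplectic resolutions. The basic examples in higher degree are the {\em Springer maps}, that is, the moment maps $T^*(G/P)\to\Ob$ of flag varieties.

Fu \cite[Corollary 5.9]{F2} showed that two Springer maps onto $\Ob$ of equal degree are connected by locally trivial families of stratified Mukai flops. He also showed that the graph closure of each such flop is a homogeneous vector bundle \cite[Theorem 6.1]{F2}. The case of degree one is due to Namikawa \cite{N1}.

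Later work describes the models of one fixed finite cover of $\Ob$. Namikawa \cite{N2} found all symplectic resolutions of the cover defined by a Springer map. The $\Q$-factorial terminalizations are treated in \cite{N3,F3} for orbits and in \cite{Ma,LMM,N4} for arbitrary covers. Fu's theorem has a different feature: it uses a single integer to compare two covers which are not known beforehand to be isomorphic. We extend this comparison in three directions.

(i) {\em The degrees may differ.} Take two Springer maps onto $\Ob$, of degrees $d_1$ and $d_2$. There is a rational map over $\Ob$ from the first to the second if and only if $d_2$ divides $d_1$. One can then be built from stratified Mukai flops and the {\em elementary covers} of Section 2. These covers have degree $2,3,4,6$ or $10$, and their graph closures are again homogeneous vector bundles.

(ii) {\em The sources may be arbitrary symplectic alterations.} Outside type $C$ the same criterion holds for all of them. In type $C$ there is a second kind of alteration, which we call {\em metaplectic}, and equal degree no longer implies birationality. The exact criterion is that $d_2$ divides $d_1$ and that either the kinds agree or $d_2=1$ (Theorem \ref{main}). As a consequence, every proper symplectic rational map onto $T^*(G/Q)$ factors into flops and elementary covers (Corollary \ref{factor}).

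(iii) {\em The characteristic may be arbitrary.} Statement (i), and with it Fu's theorem, holds over every algebraically closed field, bad characteristics included (Theorem \ref{charp}).

Finally we prove that the graph closure of every stratified Mukai flop induces an isomorphism of rational $K$-groups (Theorem \ref{K}). This was suggested in \cite[Example 6.3]{F2} and checked there for the ordinary Mukai flop.

The pairs of parabolic subgroups behind the elementary covers between Springer maps are those of Hirai \cite{Hi}, whose theorem we use in the exceptional types. In the classical types our bookkeeping follows Hesselink's description of polarizations \cite{He}; the resulting covers in types $B$ and $C$ are also studied in \cite{FRW}. We do not address the speculation of \cite{F2} on arbitrary symplectic singularities. For nilpotent orbits, the degree criterion fails once the sources are allowed terminal singularities (Remark \ref{sharp}).

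\vspace{0.2cm}
{\em Notations:} We work over $\C$, except in Section 6. Fix a maximal torus $T$ and a Borel subgroup containing it, and label the simple roots as in Bourbaki. A standard parabolic subgroup $P$ is given by marking the simple roots which are not roots of its Levi factor. We write $\uu_P$ for the nilradical of $\p$, and $\pi_P$ for the Springer map on $Y_P=G\times^P\uu_P=T^*(G/P)$. For standard $P$ and $Q$ put
$$Z(P,Q)=G\times^{P\cap Q}(\uu_P\cap\uu_Q).$$
This is a smooth irreducible closed subvariety of $Y_P\times_\g Y_Q$. Type $C$ includes $C_1=A_1$ and $C_2=B_2$. Numbered references to \cite{F2} are to its arXiv version.

For a symplectic alteration $\pi$, the map $\pi^{-1}(\0)\to\0$ is a connected finite \'etale cover, so its source is a homogeneous $G$-space. A rational map over $\Ob$ between two alterations is the same thing as a morphism between these covers. Such a morphism is $G$-equivariant.

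\section{Elementary covers}

The {\em stratified Mukai flops} are the maps $\pi_Q^{-1}\circ\pi_P$ for the following pairs of single marked nodes, in either order:
\begin{itemize}
\item $\alpha_i$ and $\alpha_{n+1-i}$ in $A_n$, with $2i\ne n+1$;
\item $\alpha_{n-1}$ and $\alpha_n$ in $D_n$, with $n$ odd;
\item $\alpha_1$ and $\alpha_6$, or $\alpha_3$ and $\alpha_5$, in $E_6$.
\end{itemize}
Both Springer maps are birational, and the graph closure is $Z(P,Q)$ \cite[Theorem 6.1]{F2}.

Families are obtained by parabolic induction, as in \cite[Proposition 5.7]{F2}. Let $R=MU$ be a parabolic subgroup with Lie algebra $\mathfrak r$, and let $S$ be an $M$-variety with an equivariant map to $\m$. Put
$$\Ind S=G\times^R(S\times_\m\mathfrak r).$$
This variety maps to $\g$. Over a translate of the big cell of $G/R$ it is isomorphic to $S\times\mathbb A^{2\dim U}$, functorially in $S$. Hence an equivariant generically finite rational map $S\dashrightarrow S'$ over $\m$ induces a rational map $\Ind S\dashrightarrow\Ind S'$ over $\g$ of the same degree, whose graph closure is induced from the original one. We call it a {\em family} of the given map. We also use this term if $S$ and $S'$ are first multiplied by the same symplectic representation of $M$. For $P\subset R$ we have $\Ind T^*(M/(P\cap M))=Y_P$.

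Next we fix models in the classical types. Let $V$ be an orthogonal or symplectic space, and let $\g=\mathfrak{so}(V)$ or $\mathfrak{sp}(V)$. For $a=(a_1,\dots,a_k)$ consider isotropic flags
$$0=W_0\subset\dots\subset W_k,\qquad \dim W_i/W_{i-1}=a_i,\qquad \dim W_k^\perp/W_k=q.$$
Entries $a_i=0$ may be inserted or deleted freely. If $V$ is orthogonal and $q=0$, we choose one of the two families of flags. Let $Y^\delta(a;q)$ be the variety of triples $(W_\bullet,e,\ell)$, with $e\in\g$ and $\ell\in(W_k^\perp/W_k)^*$, such that
$$eW_i\subset W_{i-1}\quad(1\le i\le k),\qquad
\langle ex,y\rangle=\ell(x)\ell(y)\quad(x,y\in W_k^\perp).$$
For $\delta=0$ we require $\ell=0$, and we obtain the source of a Springer map. For $\delta=1$ we require $V$ to be symplectic and let $\ell$ be arbitrary. When $q=0$ the two definitions agree, and we take $\delta=0$.

We call $Y^1(a;q)$, for $q\ge2$, {\em metaplectic}. It is induced from the double cover $\C^q$ of the minimal orbit closure of $\mathfrak{sp}_q$. Thus it is a Hamiltonian reduction of $T^*G\times\C^q$, and its moment map $(W_\bullet,e,\ell)\mapsto e$ is a symplectic alteration of the closure of the induced orbit. The element $-1\in Sp(V)$ acts by $\ell\mapsto-\ell$, so the degree is even.

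The Jordan type $\mathbf p=[p_1,p_2,\dots]$ of a general $e$ is given by the collapse rule for induced orbits \cite[Theorem 7.3.3]{CM}, which here reads as follows. Put $\nu=[1^q]$ if $\delta=0$ and $\nu=[2,1^{q-2}]$ if $\delta=1$. Put
$$\lambda_j=\nu_j+2\,\#\{i:a_i\ge j\},\qquad r=q-\delta .$$
Call $(j,j+1)$ a {\em pair} if
$$j\in\{q+1,q+3,\dots\}\ \text{ ($V$ orthogonal)},\qquad
j\in\{\delta+1,\delta+3,\dots,r-1\}\ \text{ ($V$ symplectic)}.$$
Call a pair {\em active} if $\lambda_j>\lambda_{j+1}$. Then $\mathbf p$ is obtained from $\lambda$ by replacing $(\lambda_j,\lambda_{j+1})$ with $(\lambda_j-1,\lambda_{j+1}+1)$ at each active pair.

\begin{Lem}\label{active}
A pair $(j,j+1)$ is active if and only if some $a_i$ equals $j$. This happens exactly when $p_j$ is odd in the orthogonal case, and even in the symplectic case. The data $\mathbf p,\delta,q$ determine $a$ up to order.
\end{Lem}
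\begin{proof}
On a pair $\nu_j=\nu_{j+1}$, so $\lambda_j-\lambda_{j+1}=2\,\#\{i:a_i=j\}$. The entries of $\lambda$ on a pair are even in the orthogonal case and odd in the symplectic case, and they change parity precisely when the pair is active. Hence $\mathbf p,\delta,q$ determine $\lambda$, and therefore the multiset of the $a_i$.
\end{proof}

\begin{Prop}\label{coverC}
Let $V$ be symplectic of dimension $2(r-1)+q$, where $q\ge2$ is even and $r=q-\delta$. There is a rational map
$$Y^\delta(r-1;q)\dashrightarrow Y^\delta(r;q-2)$$
over $\g$, of degree $2$, with smooth graph closure.
\end{Prop}
\begin{proof}
The two sides have the same Jordan type. It is $[3^{r-2},2,2]$ for $\delta=0$, $[4,3^{r-3},2,2]$ for $\delta=1$ and $r\ge3$, and $[2]$ for $r=1$. It always has $r$ parts. So for $e$ of this type, the isotropic $r$-space of any point of the target over $e$ is $W=\ker e$.

Let $(W',e,\ell')$ be a point of the source over $e$. Then $W'\subset W$, and $\ell'$ vanishes on $W$ because $eW=0$. We send this point to $(W,e,\ell'|_{W^\perp})$.

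To count the preimages of $(W,e,\ell)$, give $V/W\oplus\C^\delta$ the nondegenerate symmetric form
$$((x,c),(y,c'))\longmapsto\langle ex,y\rangle-cc'.$$
This space has dimension $2q-2$. The graph of $\ell$ on $W^\perp/W$ is an isotropic subspace $I$ of dimension $q-2$. Every isotropic subspace projects injectively to $V/W$. Hence the preimages correspond to the isotropic subspaces of dimension $q-1$ containing $I$, and there are two of these.

Consider the variety of quadruples $(W',W,e,\ell')$, where $(W',e,\ell')$ lies in the source, $W\supset W'$ is isotropic of dimension $r$, and both $e$ and $\ell'$ vanish on $W$. It is closed in the product of the two sides, and it is an affine space bundle over a flag variety. It contains the graph over the open orbit as an open subset. So it is the graph closure.
\end{proof}

For $\delta=1$ these covers live in type $C_{3k+1}$, $k\ge0$. The first is $\C^2\dashrightarrow T^*\PP^1$.

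\begin{Prop}\label{cover}
In each row of the following table, $\pi_P$ and $\pi_Q$ have the same image and $\pi_Q$ is birational. The map $\pi_Q^{-1}\circ\pi_P$ has the indicated degree, and its graph closure is $Z(P,Q)$.
\end{Prop}

\begin{center}
\begin{tabular}{|l|l|l|l|l|}
\hline
type & $P$ & $Q$ & orbit & degree\\ \hline
$B_{3k-1}$, $k\ge1$ & $\alpha_{2k}$ & $\alpha_{2k-1}$ & $[3^{2k-1},1^2]$ & 2\\
$C_{3k-1}$, $k\ge1$ & $\alpha_{2k-1}$ & $\alpha_{2k}$ & $[3^{2k-2},2^2]$ & 2\\
$D_4$ & $\alpha_3,\alpha_4$ & $\alpha_2$ & $[3^2,1^2]$ & 2\\
$D_{3k+1}$, $k\ge2$ & $\alpha_{2k+1}$ & $\alpha_{2k}$ & $[3^{2k},1^2]$ & 2\\
$G_2$ & $\alpha_1$ & $\alpha_2$ & $G_2(a_1)$ & 3\\
$F_4$ & $\alpha_3$ & $\alpha_2$ & $F_4(a_3)$ & 4\\
$F_4$ & $\alpha_1,\alpha_4$ & $\alpha_2$ & $F_4(a_3)$ & 6\\
$E_6$ & $\alpha_2,\alpha_5$ & $\alpha_4$ & $D_4(a_1)$ & 3\\
$E_8$ & $\alpha_2,\alpha_3$ & $\alpha_5$ & $E_8(a_7)$ & 10\\ \hline
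\end{tabular}
\end{center}

\begin{proof}
The row of type $C$ is the case $\delta=0$ of the preceding proof. In every other row the listed orbit $\0$ is even, and $Q$ is its Jacobson--Morozov parabolic \cite{CM}. So $\pi_Q$ is birational onto $\Ob$. Let $L$ be the Levi factor of $Q$ and $\g_2$ the weight two part of the Dynkin grading. A general $e\in\g_2$ lies in $\0$.

The fibre of $Z(P,Q)\to Y_Q$ over $[1,e]$ is
$$\{\,l\in L/(L\cap P): l^{-1}e\in\uu_P\,\}.$$
The condition says that the components of $l^{-1}e$ along the roots of the Levi factor of $P$ vanish. We count the solutions.

{\em Types $B$ and $D$.} Here $\dim V=3q+2$ and $e$ is a general linear map from a quadratic space $\C^{q+2}$ to $\C^q$. The solutions are the two isotropic lines in its kernel.

{\em Type $G_2$.} The element $e$ is a binary cubic. The only root concerned is $\alpha_2$, whose coefficient is the value of the cubic at a point. The solutions are the three zeros.

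{\em Type $F_4$.} The element $e\in\C^2\otimes S^2\C^3$ is a pencil of conics. In the first row the roots concerned are $\alpha_2$ and $\alpha_1+\alpha_2$, and the solutions are the four base points. In the second row they are $\alpha_2$, $\alpha_2+\alpha_3$ and $\alpha_2+2\alpha_3$. A solution is then a member of the pencil together with a line contained in it, and there are six.

{\em Type $E_6$.} The element $e$ is a pencil of $3\times3$ matrices. The roots concerned are $\alpha_4$, $\alpha_3+\alpha_4$ and $\alpha_1+\alpha_3+\alpha_4$. A solution is a member of the pencil together with a line in its kernel, and there are three.

{\em Type $E_8$.} The element $e$ is a $4$-dimensional space of alternating forms on $\C^5$, and $L/(L\cap P)$ is the variety of flags $V_1\subset V_3\subset\C^5$. The eight roots concerned are the sums $\alpha_i+\dots+\alpha_j$ with $i\in\{4,5\}$ and $5\le j\le8$. They express that all the forms vanish on $V_1\times V_3$. The solutions are thus the lines on the quintic del Pezzo surface cut out by the forms in $Gr(2,5)$. There are ten.

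In particular $\uu_P$ meets $\0$. Since $\dim G/P=\dim G/Q$, the image of $\pi_P$ is $\Ob$. The part of $Y_P\times_\g Y_Q$ over $\0$ is the graph of $\pi_Q^{-1}\circ\pi_P$, and it is a single $G$-orbit. The irreducible $G$-stable variety $Z(P,Q)$ meets this orbit, so it contains it as an open subset. This identifies the graph closure, and the counts above are the degrees.
\end{proof}

\begin{Rem}
The exceptional spaces $\g_2$ above are among those used by Wright and Yukie \cite{WY} to parametrize field extensions of small degree. The degrees in $F_4$, $E_6$ and $E_8$ were obtained in the appendix of \cite{F2} from the Springer correspondence. The value $2$ listed there for $G_2$ should be $3$.
\end{Rem}

We call the maps of Propositions \ref{coverC} and \ref{cover} {\em elementary covers}. A {\em chain} is a composition of isomorphisms over $\g$, families of stratified Mukai flops, and families of elementary covers. Every step of a chain has a smooth graph closure. A chain of degree one contains no elementary cover, so it can be reversed.

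\section{Classical types}

\begin{Prop}\label{classical}
Let $\g$ be classical. Suppose that $Y_1$ and $Y_2$ map onto the same orbit closure, and are both of Springer kind or both metaplectic. Then there is a chain from one of them to the other.
\end{Prop}
\begin{proof}
Two adjacent unequal steps of a flag are exchanged by a family of flops of type $A$. For Springer maps of $\mathfrak{sl}_n$, the steps form the dual partition of the Jordan type, so the assertion follows. In the other types write $Y_1=Y^\delta(a;q)$ and $Y_2=Y^\delta(a';q')$. By the same exchange we may reorder $a$ and $a'$ at will.

Let $V$ be symplectic and, by symmetry, $q\ge q'$. Suppose $q>q'$. The description of $\mathbf p$ by $Y_2$ shows that $p_j$ is even for $j>q'-\delta$. In particular $p_{r-1}$ is even, so the last pair $(r-1,r)$ of $Y_1$ is active. By Lemma \ref{active} we may assume $a_k=r-1$. Proposition \ref{coverC}, applied to $W_{k-1}^\perp/W_{k-1}$, gives a family of elementary covers
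$$Y^\delta(a_1,\dots,a_{k-1},r-1;q)\dashrightarrow Y^\delta(a_1,\dots,a_{k-1},r;q-2).$$
Repeating this we reach $q=q'$. Then $a$ and $a'$ agree up to order by Lemma \ref{active}.

Let $V$ be orthogonal and, by symmetry, $q\le q'$. Suppose $q<q'$. Then $p_{q+1}$ is odd, so the first pair $(q+1,q+2)$ of $Y_1$ is active, and we may assume $a_k=q+1$. We obtain a map
$$Y^0(a_1,\dots,a_{k-1},q+1;q)\dashrightarrow Y^0(a_1,\dots,a_{k-1},q;q+2).$$
For $q\ge1$ it is a family of elementary covers of type $B$ or $D$. For $q=0$ it is the isomorphism which forgets $W_k$. Again we reach $q=q'$, and then $a=a'$ after reordering.

It remains to treat $q=q'=0$ when the flags of $Y_1$ and $Y_2$ lie in different families. If all $a_i$ were even, $\mathbf p$ would be very even. An isometry of determinant $-1$ exchanges both the two families and the two orbits of type $\mathbf p$, so the images of $Y_1$ and $Y_2$ would differ. We may therefore assume that $a_k$ is odd. If $a_k\ge3$, a family of flops of type $D_{a_k}$, with $D_3=A_3$, changes the family of $W_k$. If $a_k=1$, forgetting $W_k$ identifies $Y_1$ with $Y_2$.
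\end{proof}

\begin{Prop}\label{mixed}
Suppose that $\Ob\subset\mathfrak{sp}(V)$ is the image both of a Springer map and of a metaplectic alteration. Then all parts of its Jordan type are even, and each alteration of either kind admits a chain to a Springer map of degree one. A rational map over $\Ob$ between alterations of different kinds exists only if its target has degree one.
\end{Prop}
\begin{proof}
The odd parts of $\mathbf p$ are those in the inactive pairs. So the first odd part, if there is one, has index congruent to $\delta+1$ modulo $2$. As both values of $\delta$ occur, there is no odd part, and all pairs are active. As in the previous proof we can lower $q$ by $2$ until $q=0$. In the metaplectic case the last step is a family of the cover $\C^2\dashrightarrow T^*\PP^1$.

When $q=0$, the $a_i$ form the dual partition of $\mathbf p/2$. In increasing order they define the Jacobson--Morozov parabolic of the even orbit $\0$, so the degree is one. In particular $Y^\delta(a;q)$ has degree $2^{q/2}$.

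The element $-1\in Sp(V)$ acts trivially on the source of a Springer map and nontrivially on a metaplectic alteration. So the former cannot dominate the latter. A Springer map of degree greater than one dominates one with $q=2$. It therefore suffices to exclude a rational map $Y^1(a;q)\dashrightarrow Y^0(b;2)$.

Fix $e\in\0$ and an orthogonal decomposition $V=\bigoplus V_j$ into Jordan blocks, with $\dim V_j=p_j$. Let $g_j$ act by $-1$ on $V_j$ and by $1$ on the other blocks; put $g_j=1$ if $p_j=0$. The reductive centralizer of $e$ is a product of orthogonal groups, so the $g_j$ generate the component group of the centralizer.

We claim that the fibre of any $Y^\delta(a;q)$ over $e$ has a point fixed by $g_jg_{j+1}$ for every pair $(j,j+1)$, and by $g_j$ for every $j>r$. Divide the indices into the pairs, the singletons $\{j\}$ with $j>r$, and the singleton $\{1\}$ if $\delta=1$. For each such set $J$ put
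$$a_i^J=\#\{j\in J:j\le a_i\},\qquad q^J=\sum_{j\in J}\nu_j.$$
Take $\delta^J=1$ if $\delta=1$ and $J=\{1\}$, and $\delta^J=0$ otherwise. By the collapse rule, the Jordan type attached to $Y^{\delta^J}(a^J;q^J)$ is $(p_j)_{j\in J}$. So this variety has a point over the restriction of $e$ to $\bigoplus_{j\in J}V_j$. The direct sum of these points proves the claim.

The connected double cover defined by $Y^0(b;2)$ corresponds to a nontrivial character $\chi$ of the component group. By the claim, $\chi(g_1g_2)=1$ and $\chi(g_j)=1$ for $j\ge3$. Hence $\chi(g_2g_3)=-1$, and $g_2g_3$ has no fixed point in the fibre of $Y^0(b;2)$. It does have one in the fibre of $Y^1(a;q)$, since either $(2,3)$ is a pair or $r=1$. So there is no equivariant map from the second fibre to the first.
\end{proof}

\section{Exceptional cases}

Let $D$ be a connected subdiagram of a marked Dynkin diagram, and suppose that all nodes outside $D$ adjacent to it are marked. A {\em move} on $D$ replaces the marking of $D$ by its partner in a stratified Mukai flop or in the table of Proposition \ref{cover}, in either direction. Induction from the Levi subgroup generated by $D$ and the unmarked nodes realizes the move by a family of flops, or by a family of elementary covers in one of the two directions.

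\begin{Thm}[Hirai \cite{Hi}; see {\cite[Theorem 5.1]{F2}}]\label{Hirai}
Two standard parabolic subgroups have Springer maps with the same image if and only if their marked diagrams are related by a sequence of moves.
\end{Thm}

\begin{Prop}\label{exceptional}
Let $\g$ be exceptional, and let $\pi_{P_1},\pi_{P_2}$ be Springer maps onto $\Ob$ of degrees $d_1,d_2$. If $d_2$ divides $d_1$, there is a chain from $Y_{P_1}$ to $Y_{P_2}$.
\end{Prop}
\begin{proof}
Group the polarizations of $\0$ into classes connected by flops. The number $N$ of positive roots of the Levi factor is determined by $\dim\0$. The moves which are not flops are the following.
\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
$\g$ & $D$ & unmarked nodes outside $D$ & $N$\\ \hline
$G_2$ & $G_2$ & none & $1$\\
$F_4$ & $B_2$ & none & $1$\\
$F_4$ & $F_4$ & none & $4$\\
$E_n$ & $D_4$ & a subset of $\{\alpha_7,\alpha_8\}$ & $3,\ 4$ or $6$\\
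$E_n$ & $E_6$ & a subset of $\{\alpha_8\}$ & $7$ or $8$\\
$E_8$ & $D_7$ & none & $12$\\
$E_8$ & $E_8$ & none & $16$\\ \hline
\end{tabular}
\end{center}
For a given $\g$, the number $N$ determines $D$. It also determines the marking outside $D$, except for the choice between $\alpha_7$ and $\alpha_8$ in $E_8$. These two choices differ by a flop of type $A_2$. The images of the marking $P$ under the automorphisms of $D_4$ differ by flops of type $A_3$, and those in $E_6$ differ by a flop of type $A_5$.

Hence, unless $D=F_4$, all the elementary covers which occur for $\0$ go from one fixed class to one other fixed class. By Theorem \ref{Hirai} there is then either a single class, or there are two classes and a chain from the one of larger degree to the other. If $D=F_4$, there are three classes, of degrees $1$, $4$ and $6$. The last two admit chains to the first, and neither of $4$ and $6$ divides the other.
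\end{proof}

\section{Birational geometry}

We first show that there are no further symplectic alterations. This can also be extracted from the description of terminalizations in \cite{Ma,LMM,N4}. We give a direct proof, a weight two version of the argument of \cite{F1}. The weights $0,1,2$ at the source of a $\C^*$-action are used in a related way in \cite{LL}.

\begin{Prop}\label{classification}
Let $\g$ be semisimple. Every symplectic alteration of $\Ob$ is a product, over the simple factors of $\g$, of Springer maps and metaplectic alterations.
\end{Prop}
\begin{proof}
Let $Y\to X\to\Ob$ be the Stein factorization. The action of $G$, and the action $t\cdot e=t^2e$ of $\C^*$, lift to commuting actions on $X$ \cite{BK}. They lift further to $Y$. Indeed, a connected group fixes each of the finitely many crepant divisors over $X$, so it acts on $Y$ by isomorphisms in codimension one. It fixes the numerical class of a relatively ample bundle, so it acts biregularly. The symplectic form has weight $2$, and $\pi$ is a moment map.

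At a $\C^*$-fixed point the form pairs the tangent weights $w$ and $2-w$. Let $s$ be the largest tangent weight at any fixed point, and suppose $s\ge3$. Let $C$ be the component of the fixed locus of the $s$-th roots of unity through such a point. Then $\pi(C)=0$, so $C$ is smooth and projective. The action of $\C^*$ on $C$ is nontrivial, so some fixed point of $C$ has a tangent weight $w\le-s$. Then $2-w>s$ is also a tangent weight, a contradiction.

Thus all tangent weights lie in $\{0,1,2\}$. Every point of $Y$ has a limit as $t\to0$, and every attracting cell is open. So the fixed locus $F$ is connected, and $Y\to F$ is a $G$-equivariant affine space bundle \cite{BB}. A point of $\pi^{-1}(0)$ also has a limit as $t\to\infty$. As there is no negative weight, $\pi^{-1}(0)=F$ as a set.

Fix $y\in F$, and let $K$ and $E$ be the parts of $T_yY$ of weights $1$ and $2$. Identify the fibre $Y_y$ with $K\oplus E$, equivariantly for $\C^*$. Since $\pi$ has weight $2$,
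$$\pi(v,\eta)=\widetilde\mu(v)+\iota(\eta),$$
with $\widetilde\mu$ quadratic and $\iota$ linear. The map $\iota$ is injective because $\pi^{-1}(0)=F$. By the moment map equation, it is the transpose of the action map $\g\to T_yF$. Hence $F=G/P$ is homogeneous and $\iota(E)=\uu_P$. We choose $y$ so that its stabilizer $P$ is standard.

The projection $Y_y\to K$ is given by the functions of weight one, so it is $P$-equivariant. Together with $\pi$ it identifies $Y_y$ with
$$\{(v,e)\in K\times\g:\ e\equiv\mu(v)\bmod\uu_P\}.$$
Here $\mu:K\to\g/\uu_P$ is a $P$-equivariant quadratic map which vanishes only at $0$.

Let $v\in K$ be a $T$-weight vector of weight $\gamma$. Then $\mu(v)$ is represented by a nonzero $e\in\g$ of weight $2\gamma$. This element lies in $\pi(Y)$, so it is nilpotent. Therefore $2\gamma$ is a root which does not occur in $\uu_P$. Since $K$ is symplectic, the same holds for $-2\gamma$. Thus $2\gamma$ is a root of the Levi factor $L$. Moreover $\dim K_\gamma=1$, because $\mu|_{K_\gamma}$ is a quadratic form with no nontrivial zero.

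The only roots divisible by $2$ in the weight lattice are the long roots in type $C$. Each simple factor of $G$ of type $C$ contributes at most one factor $Sp_q$ to $L$. It follows that $K$ is the sum of the standard representations of some of these factors, each taken once. The connected centre of $L$ acts trivially on $K$. Hence $\uu_P$ acts trivially, and $\mu$ takes values in $\mathfrak l=\p/\uu_P$. By Schur's lemma, after rescaling the summands of $K$, the map $\mu$ is the sum of the standard maps $\C^q\to\mathfrak{sp}_q$. As $Y=G\times^PY_y$, the proposition follows.
\end{proof}

For $\g$ simple, each symplectic alteration therefore has a {\em kind}, Springer or metaplectic. It is metaplectic exactly when the centre of $G$ acts nontrivially on it, and this happens only in type $C$.

\begin{Thm}\label{main}
Let $\g$ be simple, and let $Y_1,Y_2$ be symplectic alterations of $\Ob$ of degrees $d_1,d_2$. The following are equivalent.
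\begin{enumerate}
\item[(a)] There is a rational map $Y_1\dashrightarrow Y_2$ over $\Ob$.
\item[(b)] There is such a map which is a composition of isomorphisms, families of stratified Mukai flops and families of elementary covers.
\item[(c)] The degree $d_2$ divides $d_1$, and either $Y_1$ and $Y_2$ are of the same kind or $d_2=1$.
\end{enumerate}
In particular, two symplectic alterations are connected by stratified Mukai flops over $\Ob$ if and only if they have the same degree and the same kind.
\end{Thm}
\begin{proof}
Clearly (b) implies (a). Degrees are multiplicative, so (a) implies (c) by Propositions \ref{classification} and \ref{mixed}.

Assume (c). For $\g$ exceptional apply Proposition \ref{exceptional}. For $\g$ classical and equal kinds, Proposition \ref{classical} gives a chain in one direction. If it goes from $Y_2$ to $Y_1$, then $d_1=d_2$ and it can be reversed. If the kinds differ, then $d_2=1$, so $Y_2$ is of Springer kind. Proposition \ref{mixed} gives a chain from $Y_1$ to a Springer map of degree one, and the previous case connects the latter to $Y_2$.
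\end{proof}

For $\g$ semisimple the criterion applies factor by factor, because an equivariant map between products of covers is a product of maps.

\begin{Exam}
In $\mathfrak{sp}_6$, both $Y^0(1,1;2)$ and $Y^1(2;2)$ are alterations of degree $2$ of the closure of the orbit $[4,2]$. They are not birational over it. So the kind cannot be omitted from Theorem \ref{main}.
\end{Exam}

To factor a {\em given} rational map one must also account for deck transformations. By \cite[Corollary 3.4]{N2}, any two projective symplectic resolutions of the Stein factorization of a Springer map are connected by Mukai flops in an extended sense. These are the families of stratified Mukai flops and of the flops of types $B_{n,k}$, $C_{n,k}$, $D_{n,k}$ introduced there. In particular, the birational self-map of $Y_P$ defined by a deck transformation is a composition of such flops and an isomorphism.

\begin{Cor}\label{factor}
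Let $G$ be semisimple, and let $Y$ be a smooth quasi-projective symplectic variety. Let $\phi:Y\dashrightarrow T^*(G/Q)$ be a dominant rational map which preserves the symplectic forms, and whose graph closure is proper over both factors. Then $\phi$ is a composition of isomorphisms, Mukai flops in the sense of \cite{N2}, and families of elementary covers.
\end{Cor}
\begin{proof}
The image $\Ob$ of $\pi_Q$ is affine and $Y$ is normal, so $\pi_Q\circ\phi$ descends from the graph closure to a morphism on $Y$. This morphism is proper, hence projective, and it is a symplectic alteration. By Proposition \ref{classification} we may assume that $\g$ is simple. Theorem \ref{main} gives a chain $\psi:Y\dashrightarrow Y_Q$. It suffices to show that $\phi$ and $\psi$ differ by a deck transformation of a cover of Springer kind.

If $\g$ is classical, the component group $A(\0)$ in the adjoint group is abelian. So the cover defined by $Y_Q$ is Galois, and the claim follows. Let $\g$ be exceptional, so that both covers are of Springer kind. The claim is clear if their degrees are equal or if $\pi_Q$ is birational. By the proof of Proposition \ref{exceptional}, this covers $F_4(a_3)$ and $E_8(a_7)$. For all other orbits $A(\0)$ is $1$, $S_2$ or $S_3$ \cite[\S8.4]{CM}. The remaining case then corresponds to subgroups $H_1\subsetneq H_2\subsetneq A(\0)$, which forces $H_1=1$. So the source cover is Galois, and the claim follows again.
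\end{proof}

\begin{Rem}\label{sharp}
Smoothness of the sources cannot be weakened to $\Q$-factorial terminal singularities, even when the centre of $G$ is trivial. The orbit $F_4(a_3)$ has fundamental group $S_4$, which has non-conjugate subgroups of order $4$. The $\Q$-factorial terminalizations of the corresponding covers have the same degree, but they are not birational over $\Ob$.
\end{Rem}

\section{Arbitrary characteristic}

In this section $G$ is a split simple group scheme over $\Z$, of any isogeny type, and $k$ is an algebraically closed field. We put $Y_P=G\times^P\p^\perp$ and $Z(P,Q)=G\times^{P\cap Q}(\p+\mathfrak q)^\perp$. These are smooth over $\Z$, with geometrically irreducible fibres, and projective over $\g^*$. Let $X_{P,k}\subset\g_k^*$ be the reduced image of $Y_{P,k}$.

\begin{Lem}\label{ratio}
The map $Y_{P,k}\to X_{P,k}$ is generically finite; let $d_{P,k}$ be the degree of the extension of function fields. One has $X_{P,k}=X_{Q,k}$ if and only if $X_{P,\C}=X_{Q,\C}$. In that case
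$$d_{P,k}/d_{Q,k}=d_{P,\C}/d_{Q,\C}.$$
\end{Lem}
\begin{proof}
Let $\mathbb G_m$ act on $\g^*$ by scaling. The $T\times\mathbb G_m$-equivariant Chow ring of $\g_k^*$ is a polynomial ring independent of $k$. In it consider the class
$$c_P=\pi_{P*}[Y_{P,k}]=d_{P,k}[X_{P,k}],$$
where we set $d_{P,k}=0$ if the map is not generically finite. This class is the integral over $G/P$ of the top Chern class of $G\times^P\p^*$. By the localization formula \cite{EG}, it does not depend on $k$.

Over $\C$, let $e\in\0$ belong to an $\mathfrak{sl}_2$-triple whose semisimple element defines a cocharacter $h$ of $T$. The one-parameter subgroup $t\mapsto(h(t)^{-1},t^2)$ fixes $e$, and its weights on $\g/[\g,e]$ are positive. Restrict equivariant classes to this subgroup and to the point $e$. The class $[\Ob]$ restricts to the product of these weights, which is nonzero. The class of any other orbit closure of the same dimension restricts to zero, as that closure misses $e$. So $c_P\ne0$, which proves generic finiteness. Moreover, $c_P$ and $c_Q$ can be proportional only if $X_{P,\C}=X_{Q,\C}$.

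If $X_{P,k}=X_{Q,k}$, then $d_{Q,k}c_P=d_{P,k}c_Q$. This gives $X_{P,\C}=X_{Q,\C}$ and the equality of the ratios. Conversely, the scheme $Y_P$ is irreducible and $\pi_P$ is proper. So its image is the closure of the image of the generic fibre over $\Z$. Hence equal images over $\C$ give equal images over $\Z$, and then over $k$.
\end{proof}

Consider a stratified Mukai flop, an elementary cover from Proposition \ref{cover}, or a family of either. Proper push-forward commutes with specialization \cite[\S20.3]{Ful}. So the two projections of $Z(P,Q)_k$ have the same degrees as over $\C$. Thus $Z(P,Q)_k$ is the graph closure of a rational map $Y_{P,k}\dashrightarrow Y_{Q,k}$ of unchanged degree, and we keep the same name for it. The families are still Zariski locally trivial: in the definition of $\Ind$, replace $\mathfrak r\to\m$ by $\uu_R^\perp\to\m^*$.

The flops are still isomorphisms in codimension one. Indeed, the two canonical volume forms have the same pull-back to $Z(P,Q)$. So the two birational projections have the same ramification divisor, hence the same exceptional locus.

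\begin{Thm}\label{charp}
Over any algebraically closed field, consider two Springer maps $Y_{P_i}\to X\subset\g^*$ of a simple group, with the same image $X$ and degrees $d_1,d_2$. There is a rational map $Y_{P_1}\dashrightarrow Y_{P_2}$ over $X$ if and only if $d_2$ divides $d_1$. In that case there is a chain from $Y_{P_1}$ to $Y_{P_2}$. If $d_1=d_2$, it consists of families of stratified Mukai flops.
\end{Thm}
\begin{proof}
Divisibility is necessary because degrees are multiplicative. If it holds, then by Lemma \ref{ratio} the complex Springer maps have the same image and the same ratio of degrees. The complex chain constructed in Sections 3 and 4 is a sequence of moves of marked diagrams. By the discussion above, the same moves give a chain over $k$.
\end{proof}

\section{The graph of a stratified Mukai flop}

We return to $\C$. The graph closure of a flop need not induce an isomorphism of integral $K$-groups \cite[Example 6.3]{F2}. Other correspondences which give isomorphisms of Chow groups, for flops of types $A$, $D$ and the first flop of type $E_6$, are found in \cite{CF,FW}. With rational coefficients the graph itself suffices in all four types.

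\begin{Thm}\label{K}
Let $Y_P\dashrightarrow Y_Q$ be a stratified Mukai flop or a family of them, and let $u,v$ be the projections of $Z=Z(P,Q)$. Then
$$v_*u^*:K(Y_P)\otimes\Q\longrightarrow K(Y_Q)\otimes\Q$$
is an isomorphism.
\end{Thm}
\begin{proof}
The Chern character identifies both groups with rational cohomology. By Grothendieck--Riemann--Roch, the map is triangular for the grading, and its diagonal part is the cohomological map $v_*u^*$. The latter is the reduction of the corresponding map $\Phi$ on $T$-equivariant cohomology. Since $G/P$ and $G/Q$ have the same Betti numbers, it suffices to show that $\Phi$ is injective.

The $T$-fixed points of $Y_P$ and $Y_Q$ are the cosets $x\in W/W_P$ and $y\in W/W_Q$ in the Weyl group $W$. Those of $Z$ are the pairs of cosets which meet; we write $x\sim y$. Let $\epsilon_x$ and $\epsilon_y$ be the products of the tangent weights of $G/P$ and $G/Q$. The variety $Z$ is isomorphic to the conormal bundle of $G/(P\cap Q)$ in $G/P\times G/Q$. So the product of its tangent weights at $(x,y)$ is $\pm\epsilon_x\epsilon_y$, with a constant sign. Localization gives
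$$\frac{\Phi(\xi)|_y}{\epsilon_y}=\pm\sum_{x\sim y}\frac{\xi|_x}{\epsilon_x}.$$
It remains to show that the incidence matrix $I$ of $\sim$ is invertible. For a family it is block diagonal, so we need only consider the flops themselves.

In type $A_{n-1}$ it is the inclusion matrix between the $i$-subsets and the $(n-i)$-subsets of an $n$-set. This is invertible by Gottlieb's theorem \cite{Go}. In type $D_n$ it is the adjacency matrix between the even and the odd vertices of the $n$-cube. The eigenvalues of the cube are the numbers $n-2j$, which are nonzero as $n$ is odd.

For $E_6$ we use the lines on a smooth cubic surface. For the nodes $\alpha_1,\alpha_6$, the matrix $I$ is the adjacency matrix of the intersection graph of the $27$ lines. This graph is strongly regular with parameters $(27,10,1,5)$, so its eigenvalues are $10,1,-5$.

For the nodes $\alpha_3,\alpha_5$, the two sets of cosets are the $216$ pairs of skew lines and the $216$ quintuples of skew lines which lie in no skew sextuple. The relation is inclusion. Index the columns of $I$ by the pairs. Let $J$ be the analogous inclusion matrix of skew pairs in skew sextuples.

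Contracting $2$, $3$ or $4$ skew lines gives a del Pezzo surface of degree $5$, $6$ or $7$. It has respectively $10,3,1$ contractions to $\PP^1\times\PP^1$, and $5,2,1$ contractions to $\PP^2$. These are the numbers of our quintuples, and of the sextuples, containing the given lines. Hence
$$I^tI=J^tJ+5\,\mathrm{Id}+A,$$
where $A$ is the adjacency matrix of the relation that two pairs have a skew triple as their union.

Now $A$ is the sum, over all lines $l$, of the adjacency matrices of the graphs on the $16$ pairs containing $l$. Each of these is the graph of skew lines on a quartic del Pezzo surface. It is strongly regular with parameters $(16,10,6,6)$, so its least eigenvalue is $-2$. Every pair contains two lines, so $A\ge-4\,\mathrm{Id}$. Therefore $I^tI\ge\mathrm{Id}$, and $I$ is invertible.
\end{proof}

\end{document}
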